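\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title{Motzkin Tangles and the $A_\infty$ Tensor Categories\\ in the Ultrapower of the Hyperfinite Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the tracial algebra of Motzkin tangles under juxtaposition embeds in $R^\omega$ for every real loop parameter $D>3$.
This places irreducible bimodules with the $A_\infty$ fusion rule, paired with their mirror images, inside $L^2(R^\omega)$.
It follows that every Jones index, including those that are not squared norms of graphs, is the index of a Temperley--Lieb subfactor whose symmetric enveloping algebra is Connes embeddable.
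The proof uses a representation of quantum $SU(2)$ carried by a Galton--Watson tree.
\end{abstract}
\tableofcontents

\section{Introduction}

Let $R$ be the hyperfinite $\text{II}_1$ factor. For $D\in\{1+2\cos\frac{\pi}{n}\mid n\geq 3\}\cup[3,\infty)$, Jones and Yang \cite{JY} used Motzkin diagrams to construct $R-R$ bimodules $H_k$ with a fusion rule of type $A$. The generator has dimension $d=D-1$. The bimodules are irreducible for $D<3$, but for $D>3$ they are not.

It is difficult to restore irreducibility. Wan and Wu \cite{WW} recently obtained irreducible hyperfinite subfactors of every index $d^2\geq16$. Bisch and Nicoara \cite{BN} obtained the principal graph $A_\infty$ for every $d^2\geq 20$. See \cite{BC,Kit} for some smaller values. All these indices are squared norms of graphs, and Popa \cite{Po21} conjectures that no others occur in $R$. This would exclude, for instance, the whole interval $4<d^2<\|E_{10}\|^2=4.026\dots$

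We pursue a two-sided form of the question. Bimodules $H_k$ over a factor $M$ and their mirror images over $M^{\op}$ combine into a tracial algebra $S\supset M\overline{\otimes}M^{\op}$ with
\[
L^2(S)=\bigoplus_k H_k\otimes H_k^{\op}.
\]
This is a version of Popa's symmetric enveloping algebra \cite{Po99}. For $D<3$ the sum is finite, so the bimodules of \cite{JY} give $S\cong R$. For $D>3$ the category is not amenable and $S$ cannot be hyperfinite, whatever $M$ is. The natural substitute is an embedding of $S$ in the ultrapower $R^\omega$.

We prove that there is such a realization for \emph{every} $D>3$, with all the $H_k$ irreducible (Theorems \ref{main}, \ref{bimod} and \ref{se}). In particular, graph norms impose no restriction on it. Our $M$ is the factor of Guionnet, Jones and Shlyakhtenko \cite{GJS}, which is not hyperfinite. So we do not decide whether $R$ itself carries these bimodules for every $D$.

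Curran, Jones and Shlyakhtenko \cite{CJS} described $S$ by diagrams, with a trace that counts the loops of meandric systems. When $D$ is an integer, labelling the strings embeds $S$ in $L(\mathbb F_D)\overline{\otimes}L(\mathbb F_D)$. For other $D$ one may try oriented strings and two free Araki--Woods factors. This gives the right moments, but the image is not invariant under the modular group, and no tracial approximation results.

We correct the modular weights by passing every string through a random ordered set of copies of Woronowicz's representation of $SU_{-q}(2)$, where $d=q+q^{-1}$. The set is encoded by a Galton--Watson tree with mean offspring $\beta<q^{-2}$, and a passing string rearranges the tree in the manner of Thompson's group $F$. As $\beta\to q^{-2}$, the string reverses its orientation many times near each end of the tree. This separates the top of a diagram from its bottom.

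It remains to approximate the rearrangements by injective algebras, which we do by storing the tree in finitely many stacks. This step is a nonsingular analogue of the soficity of Thompson's groups, proved by Chaudkhari, Juschenko and Muliarchyk \cite{CJM}. We give a direct proof of what we need.

\section{The Juxtaposition Algebra}

In this section we define the algebra, state the main theorem and fix some conventions. Throughout, $D>3$ and $D-1=d=q+q^{-1}$ with $0<q<1$.

\subsection{Motzkin Tangles}

As in \cite{JY}, a Motzkin $(m,n)$-tangle is a rectangle with $m$ top and $n$ bottom vertices, some of which are paired by noncrossing strings. We write $t|t'$ for the tangle obtained by placing $t'$ to the right of $t$.

\begin{definition}
Let $\mathcal J(D)$ be the complex span of all Motzkin $(m,n)$-tangles, $m,n\geq0$. The product is $t|t'$, and the involution $t\mapsto t^\dagger$ is the antilinear extension of the left-right reflection. For an $(m,n)$-tangle put
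\[
\tau(t)=\sum_{\pi\in NC_2(m)}\ \sum_{\pi'\in NC_2(n)}D^{\kappa(\pi,t,\pi')}.
\]
Here $NC_2$ denotes the noncrossing pairings, and $\kappa$ counts the closed loops formed when the top of $t$ is closed by $\pi$ and the bottom by $\pi'$.
\end{definition}

This is the algebra of \cite{CJS} for the Motzkin planar algebra.

\begin{theorem}\label{main}
For every $D>3$ there is a unital $*$-homomorphism $\Phi:\mathcal J(D)\to R^\omega$ such that $\tr\circ\,\Phi=\tau$.
\end{theorem}

We use the action of tangles on tensor space, cf.\ \cite{BH}. Let $V$ have the orthonormal basis $v_1,v_0,v_{-1}$, and put
\[
r=\sum_{s,t}r_{st}\,v_s\otimes v_t=q^{-1/2}v_1\otimes v_{-1}+v_0\otimes v_0+q^{1/2}v_{-1}\otimes v_1 .
\]
Then $r^*r=D$, $(r^*\otimes1)(1\otimes r)=1$ and $(v_0^*\otimes1)r=(1\otimes v_0^*)r=v_0$. Send cups to $r$, caps to $r^*$, and isolated vertices to $v_0$ or $v_0^*$. This turns tangles into maps between tensor powers of $V$, with closed loops counting $D$ and open strings counting $1$. We call linear combinations of these maps \emph{planar}. The identity of $V^{\otimes k}$ is denoted $1_k$.

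\subsection{Weights and the QWEP}

Let $\varphi$ be a faithful normal state on a von Neumann algebra. We say that $w$ has \emph{weight} $\mu>0$ if $\sigma^\varphi_t(w)=\mu^{it}w$ for all $t$. The elements of weight $1$ form the centralizer, on which $\varphi$ is a trace. With $\|z\|_2=\varphi(z^*z)^{1/2}$, the KMS condition gives
\begin{equation}\label{kms}
\|w^*\|_2=\mu^{1/2}\|w\|_2,\qquad \|zw\|_2\leq\mu^{-1/2}\|w\|\,\|z\|_2 .
\end{equation}
For a matrix $T$ we put $\|T\|_2^2=\sum\|T_{ij}\|_2^2$.

We need the following facts about Kirchberg's QWEP \cite{Kir,Oz}. Injective von Neumann algebras have it. It passes to von Neumann tensor products and to ranges of conditional expectations. A tracial von Neumann algebra with separable predual has it if and only if it has a trace preserving embedding in $R^\omega$. Finally, free Araki--Woods factors have it \cite{PS}.

\section{The Algebra of a Random Tree}

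Fix $1<\beta<q^{-2}$. We construct a von Neumann algebra $P$ with a state $\varphi$, and then approximate it by injective algebras.

\subsection{Marks and Moves}

Let $(\Omega,\PP)$ be the space of planar Galton--Watson trees in which a vertex has $k+1$ children with probability $\beta^{-1}(1-\beta^{-1})^k$, $k\geq0$. Between consecutive children of a vertex of depth $m$ we put a \emph{mark} of \emph{level} $m$. Each mark receives an independent uniform \emph{name} in $\{0,1\}^{\mathbb N}$.

The marks form a set $I$, ordered from left to right, with a level function $m:I\to\mathbb N$. The tree is determined by $(I,m)$: its vertices of depth $j$ are the intervals into which the marks of level $<j$ cut $I$. The expected number of marks of level $j$ is $(\beta-1)\beta^j$. So after discarding a null set we may assume that the names are distinct, that $I$ is dense without endpoints, and that
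\[
\Sigma=\sum_{y\in I}q^{2m(y)}<\infty .
\]

\begin{lemma}\label{large}
$\Sigma\to\infty$ in probability as $\beta\uparrow q^{-2}$.
\end{lemma}
\begin{proof}
Let $Z_j$ be the number of vertices of depth $j$. There are $Z_{j+1}-Z_j$ marks of level $j$, so $\Sigma=(q^{-2}-1)\sum_{j\geq1}q^{2j}Z_j-1$. Iterating the generating function $s/(\beta-(\beta-1)s)$ shows that $Z_j$ is geometric on $\{1,2,\dots\}$ with mean $\beta^j$. Hence $\PP(Z_j\leq\varepsilon\beta^j)\leq\varepsilon$.

Put $C=\sum_{j\geq1}(\beta q^2)^j$. By Markov's inequality, with probability at least $1-2\varepsilon$ the indices $j$ with $Z_j\leq\varepsilon\beta^j$ contribute at most half of $C$. Then $\sum_{j\geq1} q^{2j}Z_j\geq\varepsilon C/2$, and $C\to\infty$.
\end{proof}

A finite planar rooted tree $t$ with $n$ leaves has $n-1$ marks. Let $|t|$ be the number of its internal vertices. A tree \emph{extends} $t$ if it is obtained by grafting trees on the leaves of $t$. This event has probability $\beta^{-|t|}(1-\beta^{-1})^{n-1}$, and conditionally on it the grafted trees are independent with law $\PP$.

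If $t'$ also has $n$ leaves, the \emph{move} from $t$ to $t'$ replaces $t$ by $t'$. It keeps the ordered lists of the $n$ grafted trees and of the $n-1$ names. So it multiplies the measure by $\beta^{|t|-|t'|}$.

Call $f:I\to\mathbb Z$ a \emph{step function} if there is a finite $F\subset I$ such that $f$ is constant on each of the $|F|+1$ intervals $A$ of $I\setminus F$. The number
\[
\chi(f)=\sum_{y\in F}f(y)-\sum_Af(A)
\]
does not depend on $F$.

\begin{lemma}\label{moves}
Let $m':I\to\mathbb N$. Then $(I,m')$ is obtained from $(I,m)$ by a move if and only if $m'-m$ is a step function. In this case $|t|-|t'|=\chi(m'-m)$.
\end{lemma}
\begin{proof}
A move shifts the levels in each grafted tree by the change in the depth of its leaf, so $m'-m$ is a step function. The subtree of $t$ at an internal vertex has one more leaf than it has marks. Summing over the internal vertices gives
\[
|t|=\sum_{\text{leaves }\ell}\operatorname{depth}(\ell)-\sum_{\text{marks }y\text{ of }t}(m(y)+1),
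\]
and the formula follows.

Conversely, let $f=m'-m$ be a step function. Take $N>2\|f\|_\infty$ such that $m<N-2\|f\|_\infty$ on $F$. Let $A$ be a vertex of depth $N$ for $m$, and let $\epsilon$ be the value of $f$ on $A$. Then $m'\geq N+\epsilon$ on $A$, while $m'<N+\epsilon$ at the marks bounding $A$. So $A$ is a vertex of depth $N+\epsilon$ for $m'$. These finitely many intervals partition $I$ up to a finite set. They are therefore the leaves of a finite tree $t$ for $m$ and of a finite tree $t'$ for $m'$.
\end{proof}

Thus the moves define a countable nonsingular equivalence relation on $\Omega$. We regard a class $O$ as a set of level functions on one set $I$ of named marks. Let $P$ be the von Neumann algebra of the relation \cite{FM}. It consists of the bounded measurable fields of operators on the spaces $\ell^2(O)$, and it has the faithful normal state
\[
\varphi(T)=\int_\Omega\langle T\delta_m,\delta_m\rangle\,d\PP .
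\]
The modular group is given by the Radon--Nikodym cocycle. By Lemma \ref{moves}, $T$ has weight $\beta^j$ if $\langle T\delta_m,\delta_{m'}\rangle=0$ whenever $\chi(m'-m)\neq j$.

\subsection{Injective Approximations}

\begin{proposition}\label{embed}
Let $B$ be a von Neumann algebra with separable predual and the QWEP. Let $\psi$ be a faithful normal state on $B$ whose modular group has period $4\pi/\log\beta$. Then the centralizer of $\varphi\otimes\psi$ in $P\overline{\otimes}B$ has a trace preserving embedding in $R^\omega$.
\end{proposition}
\begin{proof}
Consider a move from $t$ to $t'$, restricted by prescribing finitely many digits of the names in $t$. Call the corresponding partial isometry $w\in P$ \emph{elementary}. These operators generate $P$.

Fix a large $p$. A \emph{$p$-tree} is a finite tree $T$ whose marks are labelled by pairwise distinct words in $\{0,1\}^p$. Let $e_T\in P$ be the indicator of the event that the random tree extends $T$, with names beginning with these labels. Write $\PP(T)$ for its probability. The \emph{record} of an internal vertex is the list $\zeta=(\theta_1,\dots,\theta_k)$ of the labels between its children. The numbers
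\[
\pi(\zeta)=\beta^{-1}\big((1-\beta^{-1})2^{-p}\big)^k
\]
sum to $1$ over all lists of words of length $p$.

Take the Cuntz algebra $\mathcal O_\infty$ with generators $s_\zeta$. Give it the KMS state whose value at $s_\mu s_\nu^*$ is $\delta_{\mu\nu}\prod_j\pi(\mu_j)$. Its weak closure in the GNS representation is injective, and $s_\zeta$ has weight $\pi(\zeta)$. Let $(P_p,\varphi_p)$ be the tensor product of copies of this algebra, one for each \emph{address} $i\in\{\ast\}\cup\{0,1\}^p$.

In a $p$-tree $T$, give the first leaf the address $\ast$, and give every other leaf the label of the mark immediately to its left. Give each internal vertex the address of its leftmost leaf. Let $\mu_i(T)$ be the sequence of records of the internal vertices with address $i$, in order of increasing depth. Then
\[
S_T=\bigotimes_i s_{\mu_i(T)}
\]
is an isometry of weight $\PP(T)$.

The tree can be read off from these sequences. The root starts $\mu_\ast$. The first child of a vertex continues the sequence of its parent, and the child following the label $\theta$ starts $\mu_\theta$. This gives three properties.
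\begin{enumerate}
\item $\varphi_p(S_{T'}S_T^*)=\delta_{T,T'}\PP(T)$.
\item If $S_t^*S_T\neq0$, then $t$ and $T$ have the same record at every vertex internal to both. Indeed, for each $i$ one of $\mu_i(t)$, $\mu_i(T)$ is a prefix of the other, and we induct from the root.
\item If $T$ extends $t$, and $t'$ has the same ordered list of labels as $t$, then $S_{t'}S_t^*S_T=S_{T'}$. Here $T'$ is $T$ with $t$ replaced by $t'$.
\end{enumerate}

For an elementary $w$, put $\tilde w=\sum S_{t'}S_t^*$. The sum runs over the ordered lists of distinct labels having the prescribed digits. By (2), $\tilde w$ is a partial isometry. It has the same weight $\beta^{|t|-|t'|}$ as $w$, and the construction respects adjoints.

Let $W=w_1\cdots w_l$ and $\tilde W=\tilde w_1\cdots\tilde w_l$. Choose $N$ larger than the sum of the heights of all the trees involved. Let $T$ be a $p$-tree with all its leaves at depth $N$. By (2) and (3), there are two cases. Either $We_T=0$ and $\tilde WS_T=0$, or $We_T$ is the move from $T$ to some $T'$ and $\tilde WS_T=S_{T'}$. If $T'\neq T$, this move changes the level of some named mark and so has no fixed point. By (1), in all cases
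\[
\varphi(We_T)=\varphi_p(\tilde WS_TS_T^*).
\]
As $T$ varies, the $e_T$ are mutually orthogonal, and so are the $S_TS_T^*$. Moreover $\sum_T\PP(T)\to1$ as $p\to\infty$, because there are finitely many marks of level $<N$ and their names are distinct. Hence $\varphi_p(\tilde W)\to\varphi(W)$.

Averaging over a period of the modular group shows that the centralizer of $\varphi\otimes\psi$ is generated by the elements $W\otimes b$ in which the weight of $b$ is the inverse of that of $W$. The joint $*$-moments of these elements are the limits of those of the uniformly bounded elements $\tilde W\otimes b$. The latter lie in the centralizer of $\varphi_p\otimes\psi$, which has the QWEP and therefore embeds in $R^\omega$. A diagonal argument completes the proof.
\end{proof}

\section{A String Passing through the Tree}

We construct a unitary $U\in\End(V)\otimes P$ and study it near the two ends of $I$.

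\subsection{The Unitary $U$}

Call a unitary operator matrix $u=(u_{ts})_{t,s\in\{1,0,-1\}}$ \emph{admissible} if $u_{00}=1$ and
\begin{equation}\label{adm}
\sum_{s,s'}u_{ts}u_{t's'}r_{ss'}=r_{tt'} .
\end{equation}
A product of admissible matrices with entries in commuting algebras is admissible.

We use two examples. The first is $\operatorname{diag}(z^*,1,z)$ for a unitary $z$. The second comes from the standard representation of $SU_{-q}(2)$ \cite{Wo}. On $\ell^2(\mathbb N)$ put
\[
\alpha\delta_m=\sqrt{1-q^{2m}}\,\delta_{m-1},\qquad\gamma\delta_m=(-q)^m\delta_m,\qquad
u=\begin{pmatrix}\alpha&0&q\gamma\\0&1&0\\\gamma&0&\alpha^*\end{pmatrix}.
\]
Admissibility follows from $\alpha^*\alpha+\gamma^2=\alpha\alpha^*+q^2\gamma^2=1$ and $\alpha\gamma=-q\gamma\alpha$.

Fix a class $O$ and a finite set $J\subset I$. For the moment, allow negative levels outside $J$. To each $y\in J$ attach a copy of $u$ acting on the level of $y$. To each interval of $I\setminus J$ attach $\operatorname{diag}(z^*,1,z)$, where $z$ raises all the levels in that interval by $1$. Let $U^J$ be the product of these matrices, those further to the left in $I$ acting first. It is admissible.

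\begin{proposition}\label{U}
As $J\uparrow I$, the operators $U^J$ and their adjoints converge strongly on $V\otimes\ell^2(O)$. The limit is an admissible $U\in\End(V)\otimes P$. The entry $U_{ts}$ has weight $\beta^{(s+t)/2}$ and changes each level by at most $1$.
\end{proposition}
\begin{proof}
Let $s=\pm1$ and $m\in O$. For a finite $F\subset I$, let $\sigma:I\setminus F\to\{\pm1\}$ start with the value $s$ and change sign at each point of $F$. Let $t(F)$ be its final value. Put $m^F=m$ on $F$ and $m^F=m-\sigma$ elsewhere. Distinct sets $F$ give distinct functions $m^F$, and
\[
U^J(v_s\otimes\delta_m)=\sum_{F\subset J}A^J(F)\,v_{t(F)}\otimes\delta_{m^F}.
\]
Here $A^J(F)^2$ is the probability that $F$ is the set of jumps of the following Markov chain. The chain starts at $s$ and visits the marks $y\in J$ from left to right. At $y$ it jumps with the probabilities
\begin{equation}\label{forward}
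1\to-1:\ q^{2m(y)},\qquad -1\to1:\ q^{2m(y)+2}.
\end{equation}

Enlarging $J\supset F$ multiplies $A^J(F)$ by numbers in $[0,1]$, so $A^J(F)$ converges. The probability of a jump outside a finite set $J_0$ is at most $\sum_{y\notin J_0}q^{2m(y)}$, uniformly in $J$. Since $\Sigma<\infty$, the vectors converge in norm. If $m^F(y)<0$ for some $y$, then $A^J(F)=0$ as soon as $y\in J$. So the limit lies in $V\otimes\ell^2(O)$.

The same argument applies to the adjoints. Now the levels outside $F$ become $m+\sigma$, and the chain runs from right to left with the probabilities
\begin{equation}\label{backward}
1\to-1:\ q^{2m(y)+2},\qquad -1\to1:\ q^{2m(y)}.
\end{equation}
Unitarity and (\ref{adm}) therefore pass to the limit. The matrix coefficients of the limit are measurable, so its entries lie in $P$. Finally, $\chi(m^F-m)$ is the sum of the alternating values of $\sigma$, which is $(s+t(F))/2$.
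\end{proof}

A mark $y$ splits $\ell^2(O)$ as $\ell^2(O_<)\otimes\ell^2(\mathbb N)\otimes\ell^2(O_>)$, according to the levels before $y$, at $y$ and after $y$. The construction applies on either side of $y$, and gives
\begin{equation}\label{factor}
U=U^{>}\,u\,U^{<}.
\end{equation}
The three matrices are unitary, and each has its entries in the corresponding tensor factor.

\subsection{The Two Ends}

Fix $K$ with $2q^{2K}\leq1$. The \emph{left end} of a tree is the named subtree at its leftmost vertex of depth $K$. Its marks are those preceding all the marks of level $<K$. Let $A^L\subset L^\infty(\Omega)\subset P$ be the algebra of functions of the left end. Define the right end and $A^R$ in the same way.

\begin{lemma}\label{average}
Let $h=\operatorname{diag}(h_1,1,h_{-1})$ with $h_1+q^2h_{-1}=1+q^2$, and let $\check h=\operatorname{diag}(h_{-1},1,h_1)$. Let $\varepsilon>0$. If $\beta$ is close enough to $q^{-2}$, in terms of $K$, $\varepsilon$ and a bound on $\|h\|$, then there are unitaries $a_1,\dots,a_N\in A^L$ and $b_1,\dots,b_N\in A^R$ with
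\[
\Big\|\frac1N\sum_ia_iUhU^*a_i^*-1\Big\|_2<\varepsilon,\qquad
\Big\|\frac1N\sum_ib_iU^*\check hUb_i^*-1\Big\|_2<\varepsilon .
\]
\end{lemma}
\begin{proof}
Put $T=U(h-1)U^*$. Let $T_0$ be obtained from $T$ by erasing the matrix coefficients between trees with different left ends. It is the $\|\cdot\|_2$-limit of $\sum_jp_jTp_j$ along refining finite partitions $(p_j)$ that generate $A^L$. Each such sum is the average of $aTa^*$ over the unitaries $a=\sum\pm p_j$. So it suffices to estimate $T_0$.

Fix a tree $(I,m)$, and let $y$ be its first mark of level $<K$. By (\ref{factor}), $U=U'U^<$ with $U'=U^>u$. If there is no such mark, take $U^<=U$ and $U'=1$. Let $I_<$ be the set of marks of the left end. Let $\Pi$ be the projection onto the level functions that agree with $m$ on $I_<$. Then $\Pi$ commutes with $U'$, so for a unit vector $v\in V$ we have
\[
\|T_0(v\otimes\delta_m)\|\leq\|\Pi T\Pi\|=\|\Pi\,U^<(h-1)(U^<)^*\,\Pi\| .
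\]

The last compression is given by a scalar $3\times3$ matrix. It is diagonal, because different starting values of the right-to-left chain shift the levels differently near the right extremity of $I_<$. Its middle entry is $0$. Its other entries are the expectations of $h-1$ at the final state of the chain (\ref{backward}) on $I_<$.

By the assumption on $h$, the function $h-1$ on $\{\pm1\}$ is an eigenfunction of the transition matrix at each mark $y'$, with eigenvalue $1-(1+q^2)q^{2m(y')}$. This number lies in $[0,1]$ for $y'\in I_<$. Hence
\[
\|T_0(v\otimes\delta_m)\|\leq\|h-1\|\exp\Big(-\sum_{y'\in I_<}q^{2m(y')}\Big).
\]
The sum has the law of $q^{2K}\Sigma$, so $\|T_0\|_2\to0$ by Lemma \ref{large}.

The second estimate follows in the same way from the right end and the chain (\ref{forward}). Repeating unitaries makes the two lists equally long.
\end{proof}

\section{The Embedding}

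This section proves Theorem \ref{main}. We construct two columns of operators, $x$ for the top vertices of a tangle and $y$ for the bottom vertices.

\subsection{The Columns $x$ and $y$}

Put
\[
c^2=\frac{1+q^2}{q+\beta^{-1/2}},\qquad h=\operatorname{diag}(c^2\beta^{-1/2},\,1,\,c^2q^{-1}).
\]
This $h$ satisfies the assumption of Lemma \ref{average} and is bounded uniformly in $\beta$. For each large $K$, choose $\beta\in(q^{-1},q^{-2})$ and unitaries $a_i,b_i$ as in that lemma, with $\varepsilon=1/K$. From now on everything depends on $K$.

On the full Fock space over the orthonormal vectors $e_i,e_i',e_i''$, $1\leq i\leq N$, with creation operators $\ell(\cdot)$, define
\[
\xi^i_1=c\big(\ell(e_i)+\beta^{-1/4}\ell(e_i')^*\big),\qquad
\xi^i_0=\ell(e_i'')+\ell(e_i'')^*,\qquad
\xi^i_{-1}=q^{-1/2}(\xi^i_1)^* .
\]
These generate a free Araki--Woods factor $B$ \cite{Sh}. The vacuum state $\psi$ is faithful, and $\xi^i_s$ has weight $\beta^{-s/2}$.

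We work in $\mathcal A=P\overline{\otimes}B\overline{\otimes}B$ with the product state. Place $\xi^i_s$ in the first copy of $B$, and let $\eta^i_t$ be the element $\xi^i_{-t}$ of the second copy. Direct computation gives
\begin{align}
\xi^i_t&=\sum_sr_{st}(\xi^i_s)^*,&\psi(\xi^i_s\xi^j_t)&=\delta_{ij}h_sr_{st},\label{xi}\\
\eta^i_t&=\sum_{t'}r_{tt'}(\eta^i_{t'})^*,&\psi(\eta^i_{t'}\eta^j_t)&=\delta_{ij}\check h_{t'}r_{tt'}.\label{eta}
\end{align}
Let $E=\mathrm{id}\otimes\psi\otimes\psi:\mathcal A\to P$, applied entrywise to matrices.

Define $\rho:\mathcal A\to\End(V)\otimes\mathcal A$ by $\rho(w)=U^*(1\otimes w)U$. Applying $\rho$ entrywise sends $\Hom(V^{\otimes k},V^{\otimes l})\otimes\mathcal A$ to $\Hom(V^{\otimes k+1},V^{\otimes l+1})\otimes\mathcal A$, the new copy of $V$ being the last one. This operation respects products and adjoints, and commutes with $E$.

We have $\rho^k(w)=U_k^*(1_k\otimes w)U_k$, where $U_k$ is the unitary with entries $U_{t_1s_1}\cdots U_{t_ks_k}$. Admissibility says that $U_2r=r$ and $U_1v_0=v_0$. So planar maps intertwine the $U_k$, and
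\begin{equation}\label{inter}
f\rho^k(w)=\rho^l(w)f\quad\text{for planar }f:V^{\otimes k}\to V^{\otimes l}\text{ and }w\in\mathcal A.
\end{equation}

Regard $\xi^i$ and $\eta^i$ as columns, that is, as elements of $\Hom(\mathbb C,V)\otimes\mathcal A$. Put
\[
x=N^{-1/2}\sum_i\rho(a_i)\,\xi^i\,a_i^*,\qquad y=N^{-1/2}\sum_ib_i\,U^*\eta^i\,b_i^* .
\]
Since $\|\sum T_i\otimes\ell(e_i)\|^2\leq\sum\|T_i\|^2$, these columns are bounded uniformly in $K$. By Proposition \ref{U}, the entry $\rho(w)_{ss'}$ has weight $\mu\beta^{(s'-s)/2}$ when $w$ has weight $\mu$. It follows that both $x_s$ and $y_s$ have weight $\beta^{-s/2}$.

Define matrices from $V^{\otimes k}$ to $V^{\otimes k+1}$ by
\[
X_k=\rho^k(x),\qquad Y_k=1_k\otimes y .
\]
So $X$ adds a string on the left and $Y$ adds one on the right. We omit the subscript when the domain determines it. In $X$, in $Y$ and in any planar map, the entry in row $(s_j)$ and column $(s'_j)$ has weight $\beta^{(\sum s'_j-\sum s_j)/2}$. This property is preserved by products, adjoints and $E$.

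Write $T\approx T'$ if $\|T-T'\|_2\to0$ as $K\to\infty$. Each matrix below is bounded uniformly in $K$, and each of its entries has a weight $\beta^{j/2}$ with $j$ independent of $K$. By (\ref{kms}), the relation $\approx$ is therefore compatible with products, adjoints, $\rho$ and $E$.

\subsection{The Relations}

\begin{lemma}\label{rel}
For every $k$ and every planar $f$ we have
\begin{enumerate}
\item $Xf=(1\otimes f)X$ and $Yf=(f\otimes1)Y$,
\item $X_k^*=(r^*\otimes1_k)X_{k+1}$ and $Y_k^*=(1_k\otimes r^*)Y_{k+1}$,
\item $X_{k+1}Y_k\approx Y_{k+1}X_k$,
\item $E(X_{k+1}X_k)\approx r\otimes1_k$ and $E(Y_{k+1}Y_k)\approx1_k\otimes r$.
\end{enumerate}
\end{lemma}
\begin{proof}
For 1, the first identity follows from (\ref{inter}) and the second is clear.

For 2, it suffices to show that $x=\rho(x^*)r$ and $y=(1\otimes y^*)r$. By (\ref{inter}) and (\ref{xi}),
\[
\rho\big((\rho(a_i)\xi^ia_i^*)^*\big)r=\rho(a_i)\big((\xi^i)^*\otimes1\big)\rho^2(a_i^*)r
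=\rho(a_i)\big((\xi^i)^*\otimes1\big)r\,a_i^*=\rho(a_i)\xi^ia_i^* .
\]
Next, unitarity and (\ref{adm}) give $\sum_{s'}r_{ss'}U_{t's'}=\sum_tU_{ts}^*r_{tt'}$. Together with (\ref{eta}), this shows that $z=U^*\eta^i$ satisfies $z_s=\sum_{s'}r_{ss'}z_{s'}^*$. Conjugation by $b_i$ preserves this identity.

For 3, the blocks of $X_{k+1}Y_k-Y_{k+1}X_k$ are the columns $\rho(w)y-yw$, where $w$ is an entry of $X_k$. Expand them as polynomials in the $a_i,b_i,\xi^i_s,\eta^i_t$, the entries of $U$, and their adjoints. Each monomial contains at most $n$ entries of $U$ or $U^*$, where $n$ depends only on $k$.

Suppose that a tree $(I,m)$ has a mark $y_0$ of level $<K-n$, and split $\ell^2(O)$ at $y_0$. While a monomial is applied to $\delta_m$, the level of $y_0$ stays below $K$. So the left end depends only on the levels before $y_0$, and the right end only on those after $y_0$. Without changing the result, we may therefore replace each $a_i$ by a diagonal unitary on $\ell^2(O_<)$ and each $b_i$ by one on $\ell^2(O_>)$.

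Let $\mathcal L$ be the algebra generated by $B(\ell^2(O_<))$ and the first copy of $B$. By (\ref{factor}), $\rho(w')=(U^<)^*w'U^<$ for $w'\in\mathcal L$, so the entries of $\rho(w')$ lie in $\mathcal L$. After the replacement we thus have $w\in\mathcal L$, and $\mathcal L$ commutes with the $b_i$ and the $\eta^i_t$. Hence
\[
\rho(w)\,b_iU^*\eta^ib_i^*=b_i\,\rho(w)U^*\eta^i\,b_i^*=b_iU^*w\,\eta^ib_i^*=b_iU^*\eta^ib_i^*\,w .
\]
So $X_{k+1}Y_k-Y_{k+1}X_k$ vanishes on the trees having a mark of level $<K-n$. The remaining trees have probability $\beta^{n-K}\leq q^{K-n}$. Since the matrix is bounded uniformly in $K$, statement 3 follows.

For 4, it suffices to treat $k=0$. By (\ref{xi}) and (\ref{inter}),
\[
E(\rho(x)x)=\frac1N\sum_i\rho^2(a_i)(h\otimes1)r\,a_i^*
=\rho\Big(\frac1N\sum_i\rho(a_i)h\rho(a_i)^*\Big)r .
\]
The inner average is $U^*\big(\frac1N\sum a_iUhU^*a_i^*\big)U\approx1$, by the choice of the $a_i$. Similarly, (\ref{eta}) and $U_2r=r$ give
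\[
E\big((1\otimes y)y\big)=\frac1N\sum_ib_i\,U_2^*(1\otimes\check h)U_2\,r\,b_i^*
=\Big(1\otimes\frac1N\sum_ib_iU^*\check hUb_i^*\Big)r\approx r .\qedhere
\]
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $t$ be an $(m,n)$-tangle. List its vertices clockwise, beginning at the top left. This makes it a planar map $\hat t:V^{\otimes m+n}\to\mathbb C$. Put
\[
\Phi_K(t)=\hat t\,X^mY^n\in\mathcal A ,
\]
where $X^mY^n$ has domain $V^{\otimes0}=\mathbb C$. This element has weight $1$ and is bounded uniformly in $K$.

\emph{Products.} Let $t'$ be an $(m',n')$-tangle. Then $\widehat{t|t'}=\hat t\,(1_m\otimes\hat t'\otimes1_n)$. By parts 3 and 1 of Lemma \ref{rel},
\[
\Phi_K(t|t')\approx\hat t\,(1_m\otimes\hat t'\otimes1_n)X^mY^nX^{m'}Y^{n'}
=\hat t\,X^mY^n\,\hat t'X^{m'}Y^{n'}=\Phi_K(t)\Phi_K(t').
\]

\emph{Adjoints.} Let $\cap_m:V^{\otimes2m}\to\mathbb C$ consist of $m$ nested caps. By parts 1, 2 and 3,
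\[
\Phi_K(t)^*\approx(\cap_m\otimes\cap_n)X^mY^n\,\hat t^{\,*}
=(\cap_m\otimes\cap_n)(1_m\otimes\hat t^{\,*}\otimes1_n)X^mY^n .
\]
The nested caps reverse the order of the top vertices and the order of the bottom vertices. So the right side is $\Phi_K(t^\dagger)$.

\emph{The trace.} Let $\Theta_m\in V^{\otimes m}$ be the sum of the cup diagrams of all $\pi\in NC_2(m)$. The matrix $X$ is linear in the creation and annihilation operators, with coefficients in $P$. So $E(X)=0$, and the free Wick formula gives
\[
E(X^m)=\sum_{j=0}^{m-2}E\big(X\,E(X^j)\,X\big)\,E(X^{m-2-j}).
\]
We claim that $E(X^m)\approx\Theta_m\otimes1_k$ on each $V^{\otimes k}$. If this holds for $j$, then parts 1 and 4 give, on $V^{\otimes k}$,
\[
E\big(X\,E(X^j)\,X\big)\approx(1\otimes\Theta_j\otimes1_{k+1})E(X^2)\approx\big((1\otimes\Theta_j\otimes1)r\big)\otimes1_k .
\]
The claim follows by induction, sorting the pairings by the partner of the first point. In the same way $E(Y^n)\approx1_k\otimes\Theta_n$. Since $X$ and $Y$ use different copies of $B$,
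\[
E(\Phi_K(t))=\hat t\,E(X^m)E(Y^n)\approx\hat t\,(\Theta_m\otimes\Theta_n)=\tau(t).
\]

Thus $(\Phi_K)_K$ defines a trace preserving unital $*$-homomorphism from $\mathcal J(D)$ to the tracial ultraproduct of the centralizers of the algebras $\mathcal A$. Each centralizer embeds in $R^\omega$, by Proposition \ref{embed} applied to $B\overline{\otimes}B$. Hence so does every countably generated subalgebra of their ultraproduct.
\end{proof}

\section{Bimodules and the Fusion Rule $A_\infty$}

We now express Theorem \ref{main} in terms of bimodules and subfactors.

\subsection{The Bimodules}

Let $S=\Phi(\mathcal J(D))''\subset R^\omega$. Let $M\subset S$ be generated by the tangles without bottom vertices. The tangles without top vertices commute with $M$, and a half turn identifies the algebra they generate with $M^{\op}$.

Let $g_k$ be the Motzkin Jones--Wenzl idempotents of \cite{JY}. They represent the simple objects of the Motzkin category. Let $H_k$ be the completion of the span of the $(m,k)$-tangles, $m\geq0$, with $g_k$ attached at the bottom. The inner product of $\xi$ and $\xi'$ is obtained from $\xi^\dagger|\xi'$ by joining the two copies of $g_k$ and summing over all noncrossing pairings of the top. The algebra $M$ acts on both sides by juxtaposition. Let $H_k^{\op}$ be the mirror image of $H_k$, a bimodule over $M^{\op}$.

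\begin{theorem}\label{bimod}
Let $D>3$. Then $M$ and $M^{\op}$ are commuting $\text{II}_1$ subfactors of $R^\omega$. The $M-M$ bimodules $H_k$ are irreducible and pairwise inequivalent, $H_1$ has dimension $D-1$, and
\[
H_1\otimes_MH_k\cong H_{k-1}\oplus H_{k+1}\qquad(k\geq1).
\]
As a bimodule over $M\overline{\otimes}M^{\op}$, the subspace $L^2(S)\subset L^2(R^\omega)$ is isomorphic to $\bigoplus_{k\geq0}H_k\otimes H_k^{\op}$.
\end{theorem}
\begin{proof}
Since $\Phi$ preserves the trace, $M$ is the algebra of \cite{GJS} for the Motzkin planar algebra. This planar algebra is spherical and, by \cite{JY}, positive definite. For such an unshaded planar algebra, with loop parameter greater than $1$, it is shown in \cite{BHP} that $M$ is a $\text{II}_1$ factor and that the construction above is a fully faithful, dimension preserving tensor functor from its projections to $M-M$ bimodules. This gives the assertions about the $H_k$.

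Decomposing the through strings into simple objects shows that $\mathcal J(D)$ is spanned by elements $\xi\circ\eta$, with $\xi\in H_k$ and $\eta\in H_k^{\op}$ joined along $g_k$. In the inner product of two such elements, closing the top gives a morphism from $g_k\otimes g_{k'}$ to the trivial object. It is zero if $k\neq k'$ and is a multiple of the cap otherwise. The same holds at the bottom. So
\[
\langle\xi\circ\eta,\xi'\circ\eta'\rangle=\delta_{kk'}\,\dim(g_k)^{-1}\langle\xi,\xi'\rangle\langle\eta,\eta'\rangle ,
\]
which gives the decomposition.
\end{proof}

\subsection{The Symmetric Enveloping Algebra}

\begin{theorem}\label{se}
For every $d>2$, let $M_0\subset M_1$ be the subfactor of \cite{GJS} with index $d^2$ and principal graph $A_\infty$. Its symmetric enveloping algebra embeds in $R^\omega$.
\end{theorem}
\begin{proof}
By \cite{CJS}, this algebra is the $\text{II}_1$ factor generated by the Temperley--Lieb diagrams with two vertices on each side and even numbers of top and bottom vertices. They are multiplied horizontally. The trace joins the two sides and closes the top and the bottom by all noncrossing pairings, with loops counting $d$.

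Cut down by the Jones projection that joins the two vertices on each side. The corner is generated by the diagrams without side vertices, under juxtaposition. Insert $g_1$ in every string of such a diagram. A Motzkin loop carrying $g_1$ has the value $D-1=d$, so this defines a trace preserving $*$-homomorphism into $\mathcal J(d+1)$. By Theorem \ref{main} the corner embeds in $R^\omega$, and hence so does any amplification of it.
\end{proof}

\begin{remark}
By \cite{Po99}, the symmetric enveloping algebra of an extremal subfactor is hyperfinite exactly when the subfactor is hyperfinite and has amenable standard invariant. This applies to the hyperfinite $A_n$ and $A_\infty$ subfactors of index at most $4$. Together with Theorem \ref{se}, it shows that every number in $\{4\cos^2\frac{\pi}{n}\mid n\geq3\}\cup[4,\infty)$ is the index of a Temperley--Lieb subfactor whose symmetric enveloping algebra embeds in $R^\omega$. It also shows that $R^\omega$ cannot be replaced by $R$ at any index above $4$.
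\end{remark}

\end{document}
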